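\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{d}\mathrm{d}^c}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{mainth}{Theorem}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}

\numberwithin{equation}{section}

\newcommand{\heading}[1]{\smallskip\noindent{\bfseries\boldmath #1 }\nopagebreak[4]}

\begin{document}
\title[A characterization of polynomial endomorphisms]{Singularity of equilibrium measures and a characterization of polynomial endomorphisms}
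\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the maximal entropy measure of a holomorphic endomorphism of $\bP^k$ is singular to the equilibrium measure of every non-pluripolar compact set in $\bC^k$, unless an iterate of the map is conjugate to a polynomial endomorphism. For $k=1$, this extends theorems of Lopes and of Okuyama and Stawiska from equality of measures to non-singularity, and from Fatou components to arbitrary domains.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The aim of this paper is to recognize polynomial maps among the holomorphic endomorphisms $f$ of $\bP^k$ ($k\ge1$) of algebraic degree $d>1$ by comparing two kinds of measures. Dynamics provides the Green current $T$ of $f$ and the maximal entropy measure $\mu_f=T^k$. Potential theory provides an equilibrium measure $\nu_K$ for each non-pluripolar compact set $K\subset\bC^k=\bP^k\setminus H_\infty$. When $k=1$, $\nu_K$ is the harmonic measure, with pole $\infty$, of the unbounded component of the complement of $K$. A set $Z$ is called totally invariant if $f^{-1}(Z)=Z$, and $f$ is a polynomial endomorphism of $\bC^k$ exactly when the hyperplane $H_\infty$ is totally invariant.

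\begin{mainth}\label{th:main}
For a holomorphic endomorphism $f$ of $\bP^k$ of degree $d>1$, the following four conditions are equivalent.
\begin{enumerate}
\item Some iterate of $f$ is conjugate, by an automorphism of $\bP^k$, to a polynomial endomorphism of $\bC^k$.\label{item:poly}
\item $f$ has a totally invariant hypersurface.\label{item:hyp}
\item There is a non-pluripolar compact set $K\subset\bC^k$ such that $\mu_f$ and $\nu_K$ are not mutually singular.\label{item:equil}
\item There is a plurisubharmonic function $V\ge0$ on some open subset of $\bP^k$ such that $\mu_f$ and $1_{\{V=0\}}\,\ddc V\wedge T^{k-1}$ are not mutually singular.\label{item:local}
\end{enumerate}
\end{mainth}

No relation between $K$ and $f$ is assumed, and the Fatou set may be empty. In dimension one we can also say where the domain has to lie.

\begin{mainth}\label{th:one}
Let $f$ be a rational function of degree $d>1$, and let $\nu$ be the harmonic measure, with any pole, of a domain $\Omega\subset\bP^1$ with non-polar complement. If $\mu_f$ and $\nu$ are not mutually singular, then there is a point $b$ with $f^{-2}(b)=\{b\}$ such that $\Omega$ meets the Fatou component containing $b$.

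If $\Omega$ is itself a Fatou component, then $\mu_f$ and $\nu$ are mutually absolutely continuous when $\Omega$ contains such a point $b$, and mutually singular otherwise.
\end{mainth}

When the two measures are equal, no change of coordinates is needed.

\begin{mainth}\label{th:equal}
Let $f$ be as in Theorem \ref{th:main}. Then $\mu_f=\nu_K$ for some non-pluripolar compact set $K\subset\bC^k$ if and only if $f^l$ is a polynomial endomorphism of $\bC^k$ for some $1\le l\le k+1$.
\end{mainth}

The map $[z_1^d:\dots:z_k^d:z_0^d]$ shows that the bound $k+1$ is sharp.

For a polynomial in one variable, Brolin \cite{Brolin} identified $\mu_f$ with the harmonic measure of the basin of $\infty$; for several variables see \cite{BJ}. The converse has been studied for rational functions with $\infty$ in a Fatou component $D_\infty$, assuming that $\mu_f$ \emph{equals} the harmonic measure of $D_\infty$ with pole $\infty$. After partial results of Oba and Pitcher \cite{OP}, Lopes \cite{Lopes} showed that $f$ is then a polynomial provided $f(\infty)=\infty$; other proofs are in \cite{Lalley,MR}. Okuyama and Stawiska \cite{OS11} relaxed the proviso to $f(D_\infty)=D_\infty$. They later removed it, with the conclusion that $f^2$ is a polynomial \cite{OS18}. This last result is the case $k=1$ of Theorem \ref{th:equal}. When $f(\infty)=\infty$, the harmonic measure of $D_\infty$ is invariant and, in the cases treated by Lalley \cite{Lalley}, ergodic, so that singularity follows from Lopes's theorem. The measures $\nu_K$ in Theorem \ref{th:main} have no invariance property at all. Rigidity of harmonic measure for polynomial-like maps is treated in \cite{PV,Zdunik}.

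The main step of our proof is (\ref{item:local})$\Rightarrow$(\ref{item:hyp}). We first rescale $V$ along inverse branches of $f^n$, an idea familiar from the characterization of Latt\`es maps \cite{BD05} and from local rigidity of maximal entropy measures \cite{DFG}. After averaging, this gives a non-negative local potential of $T$ vanishing on $\supp\mu_f$. A reflection argument then shows that such a potential can exist only if there is a totally invariant hypersurface.

The implication (\ref{item:hyp})$\Rightarrow$(\ref{item:poly}) is not ours. It rests on the following \emph{linearity theorem}: an irreducible hypersurface which is totally invariant under an endomorphism of $\bP^k$ of degree $>1$ is a hyperplane. This is trivial for $k=1$, and is proved in \cite{FS,CLN} for $k=2$ and in \cite{Horing} for $k=3$. For all $k$ it was proved in recent preprints of Luo and Meng \cite{LM} and of Matsuzawa and Yoshikawa \cite{MY}. Nothing else in this paper depends on it.

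\begin{notation}
We write $\pi:\bC^{k+1}\setminus\{0\}\to\bP^k$ for the projection, $H_\infty=\{z_0=0\}$, and $\ddc=(i/\pi)\partial\overline\partial$. The Fubini--Study form $\omega$ satisfies $\int\omega^k=1$. The mass of a positive $(1,1)$-current $R$ on a set $U$ is $\|R\|_U:=\int_UR\wedge\omega^{k-1}$, and $\|R\|:=\|R\|_{\bP^k}$. Balls are open and relatively compact in an affine chart. We abbreviate plurisubharmonic to psh.
\end{notation}

\section{Endomorphisms and probability measures on $\bP^k$}\label{sec:facts}

\heading{Green current $T$ and the measure $\mu=\mu_f$.}
A general reference is \cite{DS}. Let $F$ be a homogeneous polynomial lift of $f$ to $\bC^{k+1}$, and $G:=\lim d^{-n}\log\|F^n\|$. Then $G\circ F=d\cdot G$, and $G-\log\|\cdot\|$ descends to a H\"older continuous function $g$ on $\bP^k$. The Green current $T:=\omega+\ddc g$ satisfies $f^*T=d\cdot T$, so that
\begin{gather}\label{eq:omegan}
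\omega_n:=d^{-n}(f^n)^*\omega=T-\ddc(d^{-n}g\circ f^n).
\end{gather}
The probability measure $\mu:=T^k$ is invariant and mixing, charges no pluripolar set, and satisfies $f^*\mu=d^k\mu$. We put
\begin{gather*}
\Theta:=T^{k-1},\qquad\sigma:=\omega\wedge\Theta,\qquad J:=\supp\mu,\qquad J':=\supp\Theta=\supp\sigma,
\end{gather*}
where $\Theta=1$ if $k=1$. The sets $J\subset J'$ are totally invariant. The operator $\Lambda:=d^{1-k}f_*$ preserves the mass of positive closed $(1,1)$-currents on $\bP^k$.

\heading{Equilibrium measure $\nu_K$.}
For a non-pluripolar compact $K\subset\bC^k$, let $V_K$ be the upper semicontinuous regularization of the supremum of all psh functions $v$ on $\bC^k$ such that $v\le0$ on $K$ and $v\le\log^+\|z\|+O(1)$. Then $V_K\ge0$ is psh, $V_K=\log^+\|z\|+O(1)$, and $V_K$ vanishes in the interior of $K$ and on $K$ minus a pluripolar set. The probability measure $\nu_K:=(\ddc V_K)^k$ is carried by $K\cap\{V_K=0\}$. See \cite{Klimek}, and \cite[Theorem 4.3.14]{Ransford} for the relation to harmonic measure.

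\heading{Pluripotential theory relative to $T$.}
A function $\phi$ is $T$-psh if its sum with each local potential of $T$ is psh and locally integrable. We then write $T_\phi:=T+\ddc\phi\ge0$. We use the following facts.
\begin{enumerate}
\item[(P1)] As $g$ is continuous, $R\wedge\Theta$ depends continuously on the positive closed current $R$, and $v\mu$ on the psh function $v\in L^1_{\rm loc}$. Also $R\wedge\omega_n^{k-1}\to R\wedge\Theta$. Locally, the Chern--Levine--Nirenberg inequalities bound $\|v\|_{L^1(\mu)}$ by a multiple of $\|v\|_{L^1}$, and the mass of any product of $R$ with currents among $T,\omega_0,\omega_1,\dots$ by a fixed multiple of the mass of $R$ \cite[Appendix]{DS}.
\item[(P2)] If $v$ is psh and locally bounded and $(\ddc v)^k\ge\rho\mu$ with $\rho\ge0$, then $\ddc v\wedge\Theta\ge\rho^{1/k}\mu$ \cite[Theorem 1.3]{Dinew}.
\item[(P3)] If $\rho\ge0$ is bounded and $\int\rho\,\rd\mu=1$, then $T_\phi^k=\rho\mu$ for some continuous $T$-psh function $\phi$ on $\bP^k$. This holds by \cite{DDGHKZ}, because $g$ is H\"older continuous.
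\item[(P4)] Let $\phi$ be a bounded $T$-psh function on $\bP^k$. If $T_\phi^k=\mu$, then $\phi$ is constant. If $\phi\le0$ $\mu$-a.e., then $\phi\le0$ everywhere \cite{BT,GZ}.
\end{enumerate}

The next lemma is of a type going back to Bedford and Smillie \cite{BS}. We prove it in the Appendix.

\begin{lemma}\label{th:push}
Let $R$ be a positive closed $(1,1)$-current on an open set $U\subset\bP^k$, and $\theta\ge0$ a test function on $U$. Then $\|\Lambda^n(\theta R)\|\to\int\theta R\wedge\Theta$. If $\Lambda^n(\theta R)\to R_\infty$ along a subsequence, then $R_\infty$ is closed and $(f^n)_*(\theta R\wedge\Theta)\to R_\infty\wedge\Theta$ along that subsequence.
\end{lemma}

\heading{Totally invariant sets.}
Hypersurfaces are algebraic, non-empty and possibly reducible.

\begin{lemma}\label{th:hyp}
A hypersurface $Z$ with $f^{-1}(Z)\subset Z$ is totally invariant. For each component $H$ of $Z$, there is $1\le l\le k+1$ with $f^{-l}(H)=H$, and there is a continuous $u_H:\bP^k\to[0,\infty]$ such that
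\begin{gather*}
u_H^{-1}(\infty)=H,\qquad\ddc u_H=T\ \text{off }H,\qquad u_H\circ f^l=d^lu_H,\qquad u_H|_J=0.
\end{gather*}
\end{lemma}

\begin{proof}
The preimages of distinct components of $Z$ have no common component, so $f^{-1}$ permutes the components. If $m$ is a common period, the Jacobian of $F^m$, which has degree $(k+1)(d^m-1)$, vanishes to order at least $d^m-1$ along each of them. So there are at most $k+1$ components, and this gives $l$.

A suitably scaled irreducible equation $P$ of $H$ satisfies $P\circ F^l=P^{d^l}$. The function $u_H:=G-(\deg P)^{-1}\log|P|$ has the first three properties. It is bounded below, so the functional equation forces $u_H\ge0$. For $s>0$, invariance of $\mu$ gives $\mu\{u_H>s\}=\mu\{u_H>d^{ln}s\}\to\mu(H)=0$ as $n\to\infty$. Hence $u_H|_J=0$.
\end{proof}

There is a totally invariant algebraic set $E\subsetneq\bP^k$ such that $d^{-kn}(f^n)^*\delta_a\to\mu$ for all $a\notin E$ \cite{BrD01,DS}. Let $E_1$ be the union of its components of codimension one, and $E_2$ the union of the others; either may be empty. Then $f^{-1}(E_1)\subset E_1$, so $E_1$ is totally invariant. Put
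\begin{gather*}
\cA:=\{z\in\bP^k;\ \dist(f^n(z),E_1)\to0\},
\end{gather*}
with $\cA=\emptyset$ if $E_1=\emptyset$. This totally invariant set contains the neighborhood $\bigcup_{H\subset E_1}\{u_H>0\}$ of $E_1$. So $\cA$ is open, and contains every point whose orbit has a limit point in $E_1$.

\begin{lemma}\label{th:orbit}
The orbit of $\sigma$-almost every point outside $\cA$ has a limit point outside $E$.
\end{lemma}

\begin{proof}
It suffices to show that $\sigma$-almost every orbit has a limit point outside $E_2$. We may assume $E_2\ne\emptyset$, so that $k\ge2$. Take homogeneous equations $P_j$ of $E_2$ of a common degree $e$, scaled so that the $\omega$-psh function $\psi:=(2e)^{-1}\log\sum|P_j|^2-\log\|\cdot\|$ is negative. By \L ojasiewicz's inequality, $\psi\ge C\log\dist(\cdot,E_2)-C$.

Let $R$ be a positive closed $(1,1)$-current of mass one. The measure $R\wedge\omega^{k-1}$ gives mass $O(r^{2k-2})$ to balls of radius $r$, and $O(r^{4-2k})$ such balls cover the $r$-neighborhood of $E_2$. This neighborhood thus has mass $O(r^2)$, so $\int\psi\,R\wedge\omega^{k-1}$ is bounded independently of $R$. For $\psi_j:=\max\{\psi,-j\}$, integration by parts gives
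\begin{gather*}
\Bigl|\int\psi_jR\wedge(\Theta-\omega^{k-1})\Bigr|=\Bigl|\int g\,\ddc\psi_j\wedge R\wedge\sum_{i=0}^{k-2}T^i\wedge\omega^{k-2-i}\Bigr|\le2(k-1)\max|g|.
\end{gather*}
Taking $R=\Lambda^n\omega$, we see that $\int\psi\circ f^n\,\rd\sigma=\int\psi\,(\Lambda^n\omega)\wedge\Theta$ is bounded. By Fatou's lemma, the set where $\psi\circ f^n\to-\infty$ is $\sigma$-null.
\end{proof}

\heading{Inverse branches.}
Distinct holomorphic inverse branches $\tau$ of $f^n$ on a ball $B$ have disjoint images. For any set of such branches and any positive $(1,1)$-current $R$, we have on $B$
\begin{gather}\label{eq:branch}
d^n\tau^*T=T,\qquad d^{kn}\tau^*\mu=\mu,\qquad d^{-kn}\sum_\tau d^n\tau^*R\le\Lambda^nR.
\end{gather}
A \emph{system of weight $p>0$} at $x\in J$ consists of a ball $B$ centered at $x$ and sets $\cG_n$ of inverse branches of $f^n$ on $B$ such that $\#\cG_n\ge pd^{kn}$ and
\begin{gather}\label{eq:system}
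\max_{\tau\in\cG_n}\diam\tau(B)\to0,\qquad d^{-kn}\sum_{\tau\in\cG_n}\delta_{\tau(x)}\to p\mu.
\end{gather}
We call $x\in J$ \emph{regular} if it is not a critical value of any iterate and there are systems at $x$ of weight arbitrarily close to $1$.

\begin{lemma}\label{th:regular}
$\mu$-almost every point is regular.
\end{lemma}

\begin{proof}
Let $\hat\mu$ be the lift of $\mu$ to the space of backward orbits $(x_{-n})_{n\ge0}$. By Briend and Duval \cite{BrD99} (see also \cite[Theorem A]{BD19}), there is $\kappa>0$ such that $\hat\mu$-almost every backward orbit has the following property for all small $r>0$: for every $n$, the inverse branch of $f^n$ sending $x_0$ to $x_{-n}$ is defined on $B(x_0,r)$, and its image has diameter at most $r^{-1}e^{-\kappa n}$.

Since $f^*\mu=d^k\mu$, for $\mu$-almost every $x$ the conditional measure of $\hat\mu$ on $\{x_0=x\}$ makes $x_{-n}$ uniformly distributed on $f^{-n}(x)$. Given $\epsilon\in(0,1)$, choose $r$ so that the above property has conditional probability at least $1-\epsilon$. Let $B=B(x,r)$, and let $\cG_n$ consist of the branches along the orbits having this property.

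The sets $U_n:=\bigcup_{\tau\in\cG_n}\tau(B)$ satisfy $U_{n+1}\subset f^{-1}(U_n)$. So $\mu(U_n)/\mu(B)=d^{-kn}\#\cG_n$ decreases to some $p\ge1-\epsilon$. For $n\ge l$, the set $f^{l-n}(U_l)$ contains $U_n$, and their difference has measure at most $\mu(U_l)-p\mu(B)$. By mixing, letting $n\to\infty$ and then $l\to\infty$, we get $1_{U_n}\mu\to p\mu(B)\mu$. As the sets $\tau(B)$ shrink and each has measure $d^{-kn}\mu(B)$, this is (\ref{eq:system}).
\end{proof}

\section{A proof of Theorem \ref{th:main}}\label{sec:proof}

Theorems \ref{th:main} and \ref{th:one} will both follow from the next statement.

\begin{proposition}\label{th:key}
Let $V\ge0$ be psh on an open set $U\subset\bP^k$, with $V=0$ on $U\cap\cA$. Then $\mu$ and $1_{\{V=0\}}\,\ddc V\wedge\Theta$ are mutually singular.
\end{proposition}

We need two lemmas. The first one is trivial when $k=1$.

\begin{lemma}\label{th:liouville}
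Let $R$ be a positive closed $(1,1)$-current on $\bP^k$ with $R\wedge\Theta=\mu$. Then $R=T_\chi$ for a $T$-psh function $\chi\le0$ vanishing on $J'$.
\end{lemma}

\begin{proof}
The mass of $R$ is one, so $R=T_\chi$ with $\max\chi=0$, and $\ddc\chi\wedge\Theta=0$. For every continuous $T$-psh function $\phi$, integration by parts gives
\begin{gather}\label{eq:parts}
\int\chi\,T_\phi\wedge\Theta=\int\chi\,\rd\mu+\int\phi\,\ddc\chi\wedge\Theta=\int\chi\,\rd\mu.
\end{gather}
(To justify this, use $\max\{\chi,-j\}$ and let $j\to\infty$.) Let $\psi$ be a bounded Borel function with $\int\psi\,\rd\mu=0$. For small real $t$, take $\phi$ from (P3) with $\rho=1+t\psi$. Since $\chi\le0$, (P2) and (\ref{eq:parts}) yield
\begin{gather*}
\int\chi\,(1+t\psi)^{1/k}\rd\mu\ge\int\chi\,\rd\mu.
\end{gather*}
Equality holds at $t=0$, and differentiating there gives $\int\chi\psi\,\rd\mu=0$. So $\chi$ is $\mu$-a.e.\ equal to a constant $c$. By (P4) applied to $\max\{\chi-c,0\}$, we have $c=0$. Now (\ref{eq:parts}) with $\phi=-g$ reads $\int\chi\,\rd\sigma=0$. The closed set $\{\chi=0\}$ therefore contains $J'$.
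\end{proof}

\begin{lemma}\label{th:sup}
Let $B'\Subset B$ be concentric balls with center in $J$. There is $C>0$ such that $\sup_{B'}v\le C\|\ddc v\|_B$ for every psh function $v\ge0$ on $B$ with $\mu(B'\cap\{v=0\})\ge\mu(B')/2$.
\end{lemma}

\begin{proof}
Put $M:=\|\ddc v\|_B$, and take a ball $B''$ with $B'\Subset B''\Subset B$. By the standard local solution of the $\ddc$-equation, $\ddc v$ has a psh potential $w\le0$ on $B''$ with $\|w\|_{L^1(B'')}=O(M)$. By (P1), $\int_{B'}|w|\,\rd\mu=O(M)$, so $|w|=O(M)$ at some zero of $v$ in $B'$. The function $v-w\ge v\ge0$ is pluriharmonic on $B''$, and Harnack's inequality finishes the proof.
\end{proof}

\heading{Proof of Proposition \ref{th:key}.}
Put $\lambda:=\ddc V\wedge\Theta$, and suppose the conclusion fails. By the Lebesgue decomposition and inner regularity, there is a compact set $L\subset\{V=0\}$ with $\lambda(L)>0$ and $1_L\lambda=\rho\mu$, where $\rho$ is bounded and vanishes off $L$. Multiplying $V$ by a constant, we assume $\lambda(L)=1$. Put $b:=\sup\rho$, and consider the totally invariant set
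\begin{gather*}
Y:=J\cup(J'\cap\cA).
\end{gather*}

\begin{claim}\label{cl:almost}
For each $\epsilon>0$, there are a ball $B$ meeting $J$ and a $T$-psh function $\phi\le0$ on $B$ such that $\phi=0$ on $Y\cap B$ and $T_\phi\wedge\Theta\le b\epsilon\mu$.
\end{claim}

\begin{proof}
Take test functions $\theta_j$ on $U$ decreasing to $1_L$, each equal to $1$ near $L$. By Lemma \ref{th:push}, we may restrict $n$ to a subsequence along which $\Lambda^n(\theta_j\ddc V)$ converges, for every $j$, to a positive closed current $R_j$. By the same lemma and mixing,
\begin{gather*}
R_j\wedge\Theta=\lim_n(f^n)_*(\theta_j\lambda)\ge\lim_n(f^n)_*(\rho\mu)=\mu.
\end{gather*}
The left-hand side has mass $\int\theta_j\rd\lambda$, which tends to $1$. So the decreasing limit $R$ of the $R_j$ satisfies $R\wedge\Theta=\mu$. Write $R=T_\chi$ as in Lemma \ref{th:liouville}.

Take a system $(B,(\cG_n))$ of weight at least $1-\epsilon$. The seminorms
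\begin{gather*}
I_n(\psi):=d^{-kn}\sum_{\tau\in\cG_n}\iint_{B\times B}|\psi(\tau(z))-\psi(\tau(w))|\,\rd\mu(z)\rd\mu(w)
\end{gather*}
are at most $2\|\psi\|_{L^1(\mu)}$, and tend to $0$ when $\psi$ is continuous. Hence, with $q_\tau:=\mu(\tau^{-1}(L))/\mu(B)$,
\begin{gather*}
I_n(1_L)=2\mu(B)^2d^{-kn}\sum_{\tau\in\cG_n}q_\tau(1-q_\tau)\to0.
\end{gather*}
Choose $\eta_n\in(0,1)$ with $\eta_n\to0$ and $I_n(1_L)/\eta_n\to0$, and let $\cG_n':=\{\tau\in\cG_n;\,q_\tau>1-\eta_n\}$. Then
\begin{gather}\label{eq:bad}
d^{-kn}\sum_{\tau\in\cG_n\setminus\cG_n'}q_\tau\to0.
\end{gather}
For $\tau\in\cG_n'$, the set $\tau(B)$ meets $L$. So for each $j$, it lies in $\{\theta_j=1\}$ once $n$ is large. For large $n$ we may thus define a psh function on $B$ by
\begin{gather*}
W_n:=d^{-kn}\sum_{\tau\in\cG_n'}d^n\,V\circ\tau\ge0,
\end{gather*}
and (\ref{eq:branch}) gives $\ddc W_n\le\Lambda^n(\theta_j\ddc V)$. In particular $\|\ddc W_n\|_B$ is bounded.

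Let $B'\Subset B$ be a concentric ball. Each $V\circ\tau$ with $\tau\in\cG_n'$ vanishes outside a set of $\mu$-measure at most $\eta_n$. Applying Lemma \ref{th:sup} to each term, we get for large $n$
\begin{gather*}
\sup_{B'}W_n\le C\|\ddc W_n\|_B,\qquad\int_{B'}W_n\rd\mu\le C\eta_n\|\ddc W_n\|_B.
\end{gather*}
So a further subsequence of $(W_n)$ converges in $L^1_{\rm loc}(B)$ to a psh function $W\ge0$ with $\ddc W\le R$, and $W=0$ $\mu$-a.e.\ by (P1). Also $W=0$ on the open set $B\cap\cA$, where every $W_n$ vanishes.

By (\ref{eq:branch}), $\ddc W_n\wedge\Theta\ge(d^{-kn}\sum_{\tau\in\cG_n'}\rho\circ\tau)\mu$. The corresponding sum over all preimages is the density of $(f^n)_*(\rho\mu)$, and this measure tends to $\mu$. The preimages not given by $\cG_n$ contribute at most $b\epsilon\mu$ to it on $B$. Those given by $\cG_n\setminus\cG_n'$ contribute a measure whose mass tends to $0$, by (\ref{eq:bad}). Hence
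\begin{gather}\label{eq:lower}
\ddc W\wedge\Theta\ge(1-b\epsilon)\mu\quad\text{on }B.
\end{gather}

As $T+\ddc(\chi-W)=R-\ddc W\ge0$, there is a $T$-psh function $\phi$ on $B$ with $\phi+W=\chi$ Lebesgue-a.e. Both sides are $T$-psh, so they agree everywhere. Thus $\phi\le0$, and $\phi$ vanishes on $J'\cap\cA\cap B$ and $\mu$-a.e. By upper semicontinuity, it vanishes on $J\cap B$. Finally, $T_\phi\wedge\Theta=\mu-\ddc W\wedge\Theta\le b\epsilon\mu$ by (\ref{eq:lower}).
\end{proof}

From now on, fix one system $(B_0,(\cG_n))$, of weight $p>0$. Call a continuous function $u$ on $B_0$ \emph{admissible} if
\begin{gather*}
u\ge0,\qquad\ddc u=T,\qquad u=0\ \text{on }Y\cap B_0.
\end{gather*}
Such a function vanishes at the center of $B_0$. By Harnack's inequality, the admissible functions form a convex set which is compact for locally uniform convergence.

\begin{claim}\label{cl:potential}
There is an admissible function.
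\end{claim}

\begin{proof}
Given $\epsilon>0$, take $B$ and $\phi$ from Claim \ref{cl:almost}, and a test function $\theta\ge0$ on $B$ with $\int\theta\,\rd\mu=1$. For $\tau\in\cG_n$, put $\theta_\tau:=\inf_{\tau(B_0)}\theta$. Then $d^{-kn}\sum\theta_\tau\to p$ by (\ref{eq:system}). On the other hand, by (\ref{eq:branch}) and Lemma \ref{th:push},
\begin{gather*}
d^{-kn}\sum_{\theta_\tau>0}\theta_\tau\|d^n\tau^*T_\phi\|_{B_0}\le\|\Lambda^n(\theta T_\phi)\|\to\int\theta\,T_\phi\wedge\Theta\le b\epsilon.
\end{gather*}
So for some $n$ and some $\tau\in\cG_n$ with $\tau(B_0)\subset B$, the $T$-psh function $\phi_\epsilon:=d^n\phi\circ\tau$ satisfies $\|T_{\phi_\epsilon}\|_{B_0}\le2b\epsilon/p$. It is non-positive and vanishes on $Y\cap B_0\ne\emptyset$. Along some sequence $\epsilon\to0$, the functions $\phi_\epsilon$ therefore converge in $L^1_{\rm loc}(B_0)$ to a $T$-psh function $\phi_0$ with $\limsup\phi_\epsilon\le\phi_0\le0$ everywhere and $T_{\phi_0}=0$. Then $-\phi_0$ is admissible.
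\end{proof}

Fix an admissible function $u$. It need not be unique, since $J$ may lie in the zero set of a pluriharmonic function. The next claim controls this ambiguity.

\begin{claim}\label{cl:reflection}
There are a point $x\in J\cap B_0$ with $f^m(x)$ regular for all $m\ge0$, and holomorphic coordinates centered at $x$, such that
\begin{gather*}
h(z)+h(\bar z)\equiv0
\end{gather*}
for every germ $h$ at $x$ of a pluriharmonic function vanishing on $J$.
\end{claim}

\begin{proof}
Consider the pairs of an open set $O\subset B_0$ and a closed connected real-analytic submanifold $M$ of $O$ with $\emptyset\ne J\cap O\subset M$. One such pair is $(B_0,B_0)$. Choose a pair for which $s:=\dim M$ is least.

Let $M'$ be a connected open subset of $M$ meeting $J$. Then a real-analytic function on $M'$ which vanishes on $J\cap M'$ vanishes identically. Otherwise, take a point of $J\cap M'$ where its order of vanishing $r\ge1$ is least. Near that point, some partial derivative of order $r-1$ vanishes on $J$ and has non-zero differential, and its zero set contradicts the minimality of $s$.

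Parametrize such an $M'$ real-analytically by a domain in $\bR^s$, and extend the parametrization to a holomorphic map $\Phi$ on a domain in $\bC^s$. If $\Phi$ had rank $<k$ everywhere, then $M'$ would be pluripolar, whereas $\mu(M')>0$. So some $k\times k$ minor of $D\Phi$ is not identically zero. By the previous paragraph, it is non-zero on a non-empty relatively open subset of $J$. This subset has positive measure, so it contains a point $x$ with all $f^m(x)$ regular.

Freezing the $s-k$ variables which do not enter the minor, we obtain from $\Phi$ holomorphic coordinates centered at $x$ in which $\bR^k\subset M$ locally. A germ $h$ as in the claim vanishes on $M$, hence on $\bR^k$. Write $h=\operatorname{Re}\xi$ with $\xi$ holomorphic. The holomorphic germ $\xi(z)+\overline{\xi(\bar z)}$ vanishes on $\bR^k$, so it is zero.
\end{proof}

After a real dilation, these coordinates are defined near the closure of their unit ball $D$, and $D\Subset B_0$. Fix a concentric ball $B'\Subset B_0$, and put
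\begin{gather*}
C_0:=2\sup_Du,\qquad N_n(y,s):=d^{-kn}\#\{w\in f^{-n}(y)\cap B';\ d^nu(w)>s\}.
\end{gather*}

\begin{claim}\label{cl:bound}
For each $m\ge0$, the functions $z\mapsto N_n(f^m(z),d^mC_0)$ tend to $0$ in $L^1(D)$, with respect to Lebesgue measure, as $n\to\infty$.
\end{claim}

\begin{proof}
For $z\in D$, let $\gamma_z:[-1,1]\to D$ be the path from $\bar z$ through $x$ to $z$ given by $\gamma_z(t)=tz$ and $\gamma_z(-t)=t\bar z$ for $t\in[0,1]$. The critical values of the iterates form a countable union of complex hypersurfaces missing $f^m(x)$. So for Lebesgue-almost every $z$, the path $f^m\circ\gamma_z$ avoids them. It then has exactly $d^{kn}$ lifts $\beta$ under $f^n$, and their endpoints $\beta(1)$ run over $f^{-n}(f^m(z))$.

Suppose that a lift $\beta$ lies in $B_0$. Let $\tau_t$ be the germ of the inverse of $f^n$ sending $f^m(\gamma_z(t))$ to $\beta(t)$. The germs
\begin{gather*}
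h_t:=d^n\,u\circ\tau_t\circ f^m-d^mu\quad\text{at }\gamma_z(t)
\end{gather*}
are pluriharmonic, and continue one another along $\gamma_z$. The germ $h_0$ vanishes on $J$. By Claim \ref{cl:reflection}, the germ of $h_t(w)+h_{-t}(\bar w)$ at $w=tz$ is zero for $t=0$, and hence for all $t\in[0,1]$. Taking $t=1$ and using $u\ge0$, we get
\begin{gather}\label{eq:reflect}
d^nu(\beta(1))\le d^nu(\beta(1))+d^nu(\beta(-1))=d^m(u(z)+u(\bar z))\le d^mC_0.
\end{gather}
Hence $N_n(f^m(z),d^mC_0)$ is at most the proportion $Q_n(z)$ of lifts of diameter at least $\delta:=\dist(B',\partial B_0)$. It remains to show that $Q_n\to0$ in $L^1(D)$.

Given $\epsilon>0$, take a system of weight at least $1-\epsilon$ at $f^m(x)$, and $r\in(0,1)$ such that $f^m(rD)$ lies in its ball. For $n$ large, independently of $z$, all but $\epsilon d^{kn}$ of the lifts satisfy $\diam\beta([-r,r])<\delta/3$. To handle the rest of the path, put
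\begin{gather*}
e_n(w):=d^{-kn}\sum_\tau\|(\tau\circ f^m)'(w)\|^2
\end{gather*}
for almost every $w\in D$, where $\tau$ runs over all germs of inverses of $f^n$ at $f^m(w)$. This function is bounded by a constant times the trace of $d^{-n}(f^m)^*\Lambda^n\omega$, a current of mass $d^{m-n}$. So $\int_De_n\to0$. The mean length of the arcs $\beta|_{[r,1]}$ is at most $\int_r^1e_n(tz)^{1/2}\rd t$, and the integral of this over $z\in D$ is at most $r^{-2k}\int_De_n^{1/2}\to0$. The same holds for the arcs $\beta|_{[-1,-r]}$. By Markov's inequality, $\limsup_n\int_DQ_n\le\epsilon\operatorname{vol}(D)$.
\end{proof}

\begin{claim}\label{cl:vanish}
Some admissible function $u_\infty$ vanishes at every point of $B_0$ whose orbit has a limit point outside $E$.
\end{claim}

\begin{proof}
By (\ref{eq:system}), there is $c>0$ such that, for large $n$, at least $cd^{kn}$ branches $\tau\in\cG_n$ satisfy $\tau(B_0)\subset B'$. For each of them $d^nu\circ\tau$ is admissible. Let $u_n$ be the mean of these functions. By compactness, Claim \ref{cl:bound} and a diagonal argument, there is a subsequence along which $u_n$ converges to an admissible function $u_\infty$ and, for all $l,m\ge0$, $N_{n+l}(f^m(z),d^mC_0)\to0$ for almost every $z\in D$.

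Images and preimages of Lebesgue-null sets under $f$ are null. So for almost every $y$ in the open set $O_{l,m}:=B_0\cap f^{-l}(f^m(D))$, we have along this subsequence
\begin{gather*}
N_n(y,d^{m-l}C_0)\le d^{kl}N_{n+l}(f^l(y),d^mC_0)\to0.
\end{gather*}
The numbers $d^nu(\tau(y))$ whose mean is $u_n(y)$ are uniformly bounded, and the proportion of them exceeding $d^{m-l}C_0$ thus tends to $0$. Hence
\begin{gather*}
u_\infty\le d^{m-l}C_0
\end{gather*}
almost everywhere on $O_{l,m}$, and so everywhere on $O_{l,m}$ by continuity.

Suppose that the orbit of $y\in B_0$ has a limit point $a\notin E$. As $\mu(D)>0$, equidistribution gives an $m$ with $a\in f^m(D)$. Then $y\in O_{l,m}$ for infinitely many $l$, so $u_\infty(y)=0$.
\end{proof}

Being admissible, $u_\infty$ also vanishes on $J'\cap\cA\cap B_0$. By Lemma \ref{th:orbit}, it follows that $u_\infty=0$ $\sigma$-a.e.\ on $B_0$. Therefore $\mu=\ddc(u_\infty\Theta)=0$ on $B_0$. This is impossible, since $B_0$ meets $J$, and Proposition \ref{th:key} is proved. \qed

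\smallskip
We can now go through the implications of Theorem \ref{th:main}.

\heading{(\ref{item:local})$\Rightarrow$(\ref{item:hyp}).}
If $f$ has no totally invariant hypersurface, then $E_1$ and $\cA$ are empty. So Proposition \ref{th:key} applies to every psh function $V\ge0$.

\heading{(\ref{item:equil})$\Rightarrow$(\ref{item:local}).}
We have $\nu_K\ge\rho\mu\ne0$ for some $\rho\ge0$ vanishing off $\{V_K=0\}$. By (P2), $\ddc V_K\wedge\Theta\ge\rho^{1/k}\mu$, so we may take $V=V_K$.

\heading{(\ref{item:hyp})$\Rightarrow$(\ref{item:equil}).}
Take $H$ and $u_H$ from Lemma \ref{th:hyp}, a point $x\in J\cap(\bC^k\setminus H)$, and $r>0$ such that $\{\|z-x\|\le3r\}$ misses $H$. The set $K:=J\cap\{\|z-x\|\le r\}$ has positive $\mu$-measure, so it is not pluripolar. For small $c>0$, we have $cu_H<w:=\log^+(\|z-x\|/r)$ near the boundary of $B:=\{\|z-x\|<2r\}$. The function equal to $\max\{cu_H,w\}$ on $B$ and to $w$ elsewhere competes in the definition of $V_K$. So $cu_H\le V_K$ on $B$, with equality $\mu$-a.e.\ on $K$. Demailly's inequality (see \cite{GZ}) states that $(\ddc\max\{v_1,v_2\})^k\ge1_{\{v_1\ge v_2\}}(\ddc v_1)^k$ for bounded psh functions. With $v_1=cu_H$ and $v_2=V_K$, it gives $\nu_K\ge c^k1_K\mu$.

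\heading{(\ref{item:poly})$\Leftrightarrow$(\ref{item:hyp}).}
Condition (\ref{item:poly}) says that $f^{-l}(H)=H$ for some hyperplane $H$ and some $l\ge1$. In that case $\bigcup_{j=0}^{l-1}f^{-j}(H)$ is totally invariant. Conversely, under (\ref{item:hyp}), Lemma \ref{th:hyp} provides an irreducible hypersurface $H$ with $f^{-l}(H)=H$. It is a hyperplane by the linearity theorem quoted in \S\ref{sec:intro}.

This proves Theorem \ref{th:main}. \qed

\section{Proofs of Theorems \ref{th:one} and \ref{th:equal}}

\heading{Proof of Theorem \ref{th:one}.}
After a M\"obius conjugation, the pole is $\infty$, so that $\nu=\nu_K$ with $K=\bP^1\setminus\Omega$. If $\Omega\cap\cA=\emptyset$, then $\cA$ lies in the interior of $K$, where $V_K=0$. Proposition \ref{th:key} then shows that $\mu$ and $\nu=1_{\{V_K=0\}}\ddc V_K$ are mutually singular.

By Lemma \ref{th:hyp}, each $b\in E_1$ satisfies $f^{-2}(b)=\{b\}$. For any point $b$ with this property, $f^2$ becomes a polynomial when $b$ is moved to $\infty$. So the basin of $b$ under $f^2$ is a single Fatou component $D_b$. Since $\cA=\bigcup_{b\in E_1}D_b$, the first assertion follows. Finally, $\mu$ is the harmonic measure of $D_b$ with pole $b$ by Brolin's theorem, and by Harnack's inequality all harmonic measures of $D_b$ are mutually absolutely continuous. \qed

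\heading{Proof of Theorem \ref{th:equal}.}
Suppose that $f^l$ is a polynomial endomorphism. Lemma \ref{th:hyp} gives $u_{H_\infty}$, which has logarithmic growth and vanishes on $J$. So $J\subset\bC^k$ and $u_{H_\infty}\le V_J$. The difference $V_J-u_{H_\infty}$ extends to a bounded $T$-psh function on $\bP^k$ which vanishes $\mu$-a.e. It is zero by (P4), and we recover the known equality $\mu=\nu_J$.

Conversely, suppose that $\mu=\nu_K$, so that $J\subset K$. The function $V_K-G(1,\cdot)$ extends to a bounded $T$-psh function $\phi$ on $\bP^k$ with $T_\phi^k=\mu$. It is constant by (P4). Since $V_K=0$ $\mu$-a.e., $G(1,\cdot)$ equals a constant $c$ on $J$. The set
\begin{gather*}
\Sigma:=\{Z\in\pi^{-1}(J);\ G(Z)=0\}\subset\bC^{k+1}
\end{gather*}
satisfies $F(\Sigma)\subset\Sigma$, and $|z_0|=e^{-c}$ on $\Sigma$. So all the polynomials $P_n:=e^c\,z_0\circ F^n$ have modulus one on $\Sigma$. For $k=1$, this is the lemniscate identity on $J$ of \cite{Lopes,OS11}. As in \cite{OS18}, we complexify it.

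Let $X\subset\bC^{k+1}\times\bC^{k+1}$ be the Zariski closure of $\{(Z,\bar Z);Z\in\Sigma\}$, and let $\bar P_n$ be $P_n$ with conjugated coefficients. Then
\begin{gather}\label{eq:unit}
P_n(Z)\bar P_n(Z')=1\quad\text{for all }(Z,Z')\in X\text{ and }n\ge0.
\end{gather}
The set $\Sigma$ is Zariski dense in $\bC^{k+1}$. Indeed, it is invariant under multiplication by $e^{it}$, so if a polynomial vanishes on $\Sigma$, then its homogeneous parts vanish over the non-pluripolar set $J$. The first projection of $X$ contains $\Sigma$ and is constructible by Chevalley's theorem. Hence it contains $\{Q\ne0\}$ for some non-zero polynomial $Q$. By (\ref{eq:unit}), every irreducible factor of every $P_n$ divides $Q$. So $\bigcup_{n\ge0}f^{-n}(H_\infty)$ has only finitely many components, and it contains its own preimage. By Lemma \ref{th:hyp}, $f^{-l}(H_\infty)=H_\infty$ for some $1\le l\le k+1$. \qed

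\section{Appendix: a proof of Lemma \ref{th:push}}

The case $k=1$ is trivial, so let $k\ge2$ and put $R_n:=\Lambda^n(\theta R)$. By (P1), $\|R_n\|=\int\theta R\wedge\omega_n^{k-1}\to\int\theta R\wedge\Theta$.

Since $R_\infty$ is real, it is closed as soon as $\rd R_\infty$ vanishes on the forms $\bar\gamma\wedge\alpha$, where $\gamma$ is a smooth $(1,0)$-form and $\alpha$ is a smooth strongly positive $(k-2,k-2)$-form. By the Cauchy--Schwarz inequality and (P1),
\begin{multline*}
\Bigl|\int\partial\theta\wedge R\wedge(f^n)^*(\bar\gamma\wedge\alpha)\Bigr|^2
\le\int i\partial\theta\wedge\overline\partial\theta\wedge R\wedge(f^n)^*\alpha\\
\times\int_{\supp\theta}R\wedge(f^n)^*(i\gamma\wedge\bar\gamma\wedge\alpha)=O(d^{n(k-2)}d^{n(k-1)}).
\end{multline*}
Hence $\langle\rd R_n,\bar\gamma\wedge\alpha\rangle=O(d^{-n/2})$, and $R_\infty$ is closed.

Let $\psi$ be a smooth real function on $\bP^k$, and put $\psi_n:=\theta\cdot(\psi\circ f^n)$. Then $\ddc\psi_n$ is supported in $\supp\theta$, and $\pm\ddc\psi_n\le C(\omega+d^n\omega_n)$. By (\ref{eq:omegan}), integration by parts and (P1),
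\begin{multline*}
\int\psi_nR\wedge\Theta-\langle R_n,\psi\,\omega_l^{k-1}\rangle=\int\psi_nR\wedge(\Theta-\omega_{n+l}^{k-1})\\
=d^{-n-l}\int(g\circ f^{n+l})\,\ddc\psi_n\wedge R\wedge\sum_{j=0}^{k-2}T^j\wedge\omega_{n+l}^{k-2-j}=O(d^{-l}),
\end{multline*}
uniformly in $n$. Letting $n\to\infty$ along the subsequence and then $l\to\infty$, we obtain $\int\psi_nR\wedge\Theta\to\int\psi\,R_\infty\wedge\Theta$. This is the last assertion of the lemma. \qed

\begin{thebibliography}{99}

\bibitem{BJ} E. Bedford and M. Jonsson, \emph{Dynamics of regular polynomial endomorphisms of $\bC^k$}, Amer. J. Math. \textbf{122} (2000), 153--212.

\bibitem{BS} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\bC^2$. III}, Math. Ann. \textbf{294} (1992), 395--420.

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{Uniqueness for the complex Monge--Amp\`ere equation for functions of logarithmic growth}, Indiana Univ. Math. J. \textbf{38} (1989), 455--469.

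\bibitem{BD05} F. Berteloot and C. Dupont, \emph{Une caract\'erisation des endomorphismes de Latt\`es par leur mesure de Green}, Comment. Math. Helv. \textbf{80} (2005), 433--454.

\bibitem{BD19} F. Berteloot and C. Dupont, \emph{A distortion theorem for the iterated inverse branches of a holomorphic endomorphism of $\bP^k$}, arXiv:1710.05590.

\bibitem{BrD99} J.-Y. Briend and J. Duval, \emph{Exposants de Liapounoff et distribution des points p\'eriodiques d'un endomorphisme de $\bC\bP^k$}, Acta Math. \textbf{182} (1999), 143--157.

\bibitem{BrD01} J.-Y. Briend and J. Duval, \emph{Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\bP^k(\bC)$}, Publ. Math. IH\'ES \textbf{93} (2001), 145--159.

\bibitem{Brolin} H. Brolin, \emph{Invariant sets under iteration of rational functions}, Ark. Mat. \textbf{6} (1965), 103--144.

\bibitem{CLN} D. Cerveau and A. Lins Neto, \emph{Hypersurfaces exceptionnelles des endomorphismes de $\bC\bP(n)$}, Bol. Soc. Brasil. Mat. \textbf{31} (2000), 155--161.

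\bibitem{DDGHKZ} J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham, S. Ko\l odziej and A. Zeriahi, \emph{H\"older continuous solutions to Monge--Amp\`ere equations}, J. Eur. Math. Soc. \textbf{16} (2014), 619--647.

\bibitem{Dinew} S. Dinew, \emph{An inequality for mixed Monge--Amp\`ere measures}, Math. Z. \textbf{262} (2009), 1--15.

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, Lecture Notes in Math. \textbf{1998}, Springer, 2010, 165--294.

\bibitem{DFG} R. Dujardin, C. Favre and T. Gauthier, \emph{When do two rational functions have locally biholomorphic Julia sets?}, arXiv:2201.04116.

\bibitem{FS} J. E. Forn\ae ss and N. Sibony, \emph{Complex dynamics in higher dimension. I}, Ast\'erisque \textbf{222} (1994), 201--231.

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Math. \textbf{26}, 2017.

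\bibitem{Horing} A. H\"oring, \emph{Totally invariant divisors of endomorphisms of projective spaces}, Manuscripta Math. \textbf{153} (2017), 173--182.

\bibitem{Klimek} M. Klimek, \emph{Pluripotential theory}, Oxford Univ. Press, 1991.

\bibitem{Lalley} S. P. Lalley, \emph{Brownian motion and the equilibrium measure on the Julia set of a rational mapping}, Ann. Probab. \textbf{20} (1992), 1932--1967.

\bibitem{Lopes} A. O. Lopes, \emph{Equilibrium measures for rational maps}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 393--399.

\bibitem{LM} Y. Luo and S. Meng, \emph{Totally invariant subvarieties of $\mathbf{P}^n$}, arXiv:2610.10103.

\bibitem{MR} R. Ma\~n\'e and L. F. da Rocha, \emph{Julia sets are uniformly perfect}, Proc. Amer. Math. Soc. \textbf{116} (1992), 251--257.

\bibitem{MY} Y. Matsuzawa and S. Yoshikawa, \emph{Totally invariant subsets of endomorphisms of projective space}, arXiv:2611.36041.

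\bibitem{OP} M. K. Oba and T. S. Pitcher, \emph{A new characterization of the $F$ set of a rational function}, Trans. Amer. Math. Soc. \textbf{166} (1972), 297--308.

\bibitem{OS11} Y. Okuyama and M. Stawiska, \emph{Potential theory and a characterization of polynomials in complex dynamics}, Conform. Geom. Dyn. \textbf{15} (2011), 152--159; arXiv:1007.2824.

\bibitem{OS18} Y. Okuyama and M. Stawiska, \emph{A generalization of the converse of Brolin's theorem}, arXiv:1808.06278.

\bibitem{PV} I. Popovici and A. Volberg, \emph{Rigidity of harmonic measure}, Fund. Math. \textbf{150} (1996), 237--244.

\bibitem{Ransford} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge Univ. Press, 1995.

\bibitem{Zdunik} A. Zdunik, \emph{Harmonic measure on the Julia set for polynomial-like maps}, Invent. Math. \textbf{128} (1997), 303--327.

\end{thebibliography}

\end{document}
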